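\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\mathbb G}
\newcommand{\la}{\lambda}
\newcommand{\fe}{\mathfrak e}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Conformal intertwining by a change of the time variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the intertwining formula for the conformal fractional horizontal Laplacian in a group of Heisenberg type. It uses the ordinary heat semigroup, Euler's beta integral and one substitution.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The purpose of this note is to give a short proof of the geometric intertwining theorem of Garofalo and Tralli \cite[Theorem 1.1]{GT}. The idea is best seen in $\R^n$, $n\ge 2$. Let $P_t$ be the heat semigroup and $p_t$ its kernel, and for $0<s<1$ and $y>0$ set
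\[
E^{(\pm s)}=\int_0^\infty (4\pi\tau)^{-1\pm s}e^{-\frac{y^2}{4\tau}}\,p_\tau\,d\tau .
\]
These functions are multiples of $(|x|^2+y^2)^{-\frac{n\mp 2s}2}$, and the classical intertwining formula, implicit in Lieb's work \cite{L}, reads $(-\Delta)^sE^{(s)}=(2\pi y)^{2s}E^{(-s)}$. Rather than applying $(-\Delta)^s$ to $E^{(s)}$, let us apply the Riesz potential $\frac1{\G(s)}\int_0^\infty t^{s-1}P_t\,dt$ to $E^{(-s)}$. Since $P_tp_\tau=p_{t+\tau}$, the result is again a superposition of the kernels $p_v$. The substitution $r=\frac1\tau-\frac1v$ shows that the coefficient of $p_v$ is
\[
\frac1{\G(s)}\int_0^v (v-\tau)^{s-1}(4\pi\tau)^{-1-s}e^{-\frac{y^2}{4\tau}}d\tau=(2\pi y)^{-2s}(4\pi v)^{-1+s}e^{-\frac{y^2}{4v}},
\]
so that we obtain $(2\pi y)^{-2s}E^{(s)}$. We will see that the same computation works in the conformal CR setting, with $\mu\coth\mu\tau$ in the role of $1/\tau$.

Let $\bG$ be a group of Heisenberg type, with logarithmic coordinates $g=(z,\sigma)\in\R^m\times\R^k$ and horizontal Laplacian $\mathscr L$. For $0<s<1$ the conformal fractional power of $-\mathscr L$ is
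\begin{equation}\label{Ls}
\mathscr L_s=(2M)^s\,\frac{\G\big(\frac{A}{2M}+\frac{1+s}2\big)}{\G\big(\frac{A}{2M}+\frac{1-s}2\big)},\qquad A=-\mathscr L,\quad M=(-\Delta_\sigma)^{1/2},
\end{equation}
see \cite{BFM} for the Heisenberg group and \cite{RT} for the general case. The counterparts of $E^{(\pm s)}$ are
\begin{equation}\label{e}
\fe_{(\pm s)}(g,y)=\int_0^\infty q_{(\pm s)}(g,t,y)\,dt,
\end{equation}
where
\begin{equation}\label{q}
q_{(\alpha)}(g,t,y)=\frac{2^k}{(4\pi t)^{\frac m2+k+1-\alpha}}\int_{\R^k}e^{-\frac it\langle\sigma,\la\rangle}\Big(\frac{|\la|}{\sinh|\la|}\Big)^{\frac m2+1-\alpha}e^{-\frac{|z|^2+y^2}{4t}\frac{|\la|}{\tanh|\la|}}\,d\la .
\end{equation}
The function $q_{(s)}$ was identified in \cite{GTfeel} as the heat kernel of the extension problem of Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT}. We will prove the following.

\begin{theorem}[Geometric intertwining]\label{T:main}
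Let $\bG$ be of Heisenberg type, $0<s<1$ and $y>0$. Then $\fe_{(s)}(\cdot,y)$ is in the domain of the self-adjoint operator \eqref{Ls} on $L^2(\bG)$. Its image is a continuous function, and for every $g\in\bG$
\begin{equation}\label{main}
\mathscr L_s(\fe_{(s)}(\cdot,y))(g)=(2\pi y)^{2s}\,\fe_{(-s)}(g,y).
\end{equation}
\end{theorem}

Some history is in order. In the explicit form of Corollary \ref{C:explicit} below, the result goes back to the work of Cowling and Haagerup \cite[Section 3]{CH}, and it was proved by Roncal and Thangavelu in \cite[Theorem 3.1]{RTaim} and \cite[Theorem 3.7]{RT}. These authors compute the group Fourier transform of both sides, and they pass from the Heisenberg group to general $\bG$ by a partial Radon transform. Garofalo and Tralli \cite{GT} found the formulation \eqref{main} and a proof by the heat equation, which starts from a hypersingular integral for $\mathscr L_s$. That proof requires a formula for the group convolution of $q_{(-s)}$ with $q_{(s)}$, an auxiliary function $h_{s,\mu}$ from \cite{GTfeel} with special cancellation properties, and several integrations by parts.

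Two observations remove all of these steps. First, $q_{(\pm s)}$ is a function of the central operator $M$ applied to the \emph{ordinary} heat kernel, so the usual semigroup law is available. Second, by the beta integral, the inverse of $\mathscr L_s$ is an integral of the same kind with a positive weight, so no cancellation has to be tracked. What remains is the one-variable identity in Lemma \ref{L:time}.

We borrow several things. The plan of working with heat kernels is that of \cite{GT}, and our substitution is, up to a factor, the one made at the very end of that proof, in \cite[Lemma 3.2]{GT}. The integral that inverts $\mathscr L_s$ is the conformal Riesz potential of \cite{GTfeel}. Finally, the Laplace transform of Lemma \ref{L:time} is a form of Kummer's transformation for the confluent hypergeometric function, which is also the identity behind \cite{CH,RTaim}. None of these results is assumed below. The only facts about $\bG$ that we quote are the standard properties of its heat kernel.

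The note is organised as follows. Section \ref{S:time} contains two one-variable integrals, and in Section \ref{S:conf} we deduce Theorem \ref{T:main} from them. Section \ref{S:compl} is not needed for that proof. There we check that \eqref{main} also holds at every point when $\mathscr L_s$ is read as the hypersingular integral used in \cite{GT}, and we recover the explicit formula.

\section{One-dimensional intertwining formula}\label{S:time}

Henceforth $s\in(0,1)$ and $y>0$ are fixed. For $t>0$ and $\mu\ge0$ we let
\[
S(t,\mu)=\frac{\mu}{\sinh\mu t},\qquad C(t,\mu)=\frac{\mu}{\tanh\mu t},\qquad
\kappa_{\pm s}(t,\mu)=\Big(\frac{S(t,\mu)}{4\pi}\Big)^{1\mp s}e^{-\frac{y^2}4C(t,\mu)},
\]
with $S(t,0)=C(t,0)=1/t$. We omit $\mu$ when it is fixed. Since $S\le 1/t\le C$, we have
\begin{equation}\label{bound}
0<\kappa_{\pm s}(t,\mu)\le\kappa_{\pm s}(t,0)=(4\pi t)^{-1\pm s}e^{-\frac{y^2}{4t}}.
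\end{equation}

\begin{lemma}\label{L:time}
For every $v>0$ and $\mu\ge 0$,
\[
\frac1{\G(s)}\int_0^v S(v-\tau)^{1-s}\,\kappa_{-s}(\tau)\,d\tau=(2\pi y)^{-2s}\,\kappa_s(v).
\]
\end{lemma}

\begin{proof}
Set $r=C(\tau)-C(v)$, which decreases from $\infty$ to $0$ as $\tau$ runs through $(0,v)$. The derivative of $\coth$ and the subtraction formula for $\sinh$ give
\[
dr=-S(\tau)^2\,d\tau,\qquad r=\frac{S(\tau)S(v)}{S(v-\tau)}.
\]
Hence $S(v-\tau)^{1-s}S(\tau)^{1+s}d\tau=-S(v)^{1-s}r^{s-1}dr$, and the left-hand side equals
\[
\frac{S(v)^{1-s}e^{-\frac{y^2}4C(v)}}{(4\pi)^{1+s}\,\G(s)}\int_0^\infty r^{s-1}e^{-\frac{y^2}4r}dr=(4\pi)^{-2s}\Big(\frac{y^2}4\Big)^{-s}\kappa_s(v)=(2\pi y)^{-2s}\kappa_s(v).\qedhere
\]
\end{proof}

Next, we consider the symbol of \eqref{Ls},
\[
\Lambda_s(\ell,\mu)=(2\mu)^s\,\frac{\G\big(\frac{\ell}{2\mu}+\frac{1+s}2\big)}{\G\big(\frac{\ell}{2\mu}+\frac{1-s}2\big)},\qquad \ell\ge0,\ \mu>0.
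\]
With $x=e^{-2\mu t}$ one has $S(t)=2\mu\sqrt x/(1-x)$, and Euler's beta integral gives
\begin{equation}\label{beta}
\int_0^\infty S(t)^{1-s}e^{-t\ell}dt=(2\mu)^{-s}\int_0^1x^{\frac\ell{2\mu}+\frac{1-s}2-1}(1-x)^{s-1}dx=\frac{\G(s)}{\Lambda_s(\ell,\mu)}.
\end{equation}

\section{Intertwining formula in the group}\label{S:conf}

We begin by recalling the setting. The Lie algebra of $\bG$ is an orthogonal sum $V_1\oplus V_2$, where $V_2=[V_1,V_1]$ is central. The maps defined by $\langle J(\sigma)z,\zeta\rangle=\langle[z,\zeta],\sigma\rangle$ satisfy $J(\sigma)^2=-|\sigma|^2I$ on $V_1$. We have $m=\dim V_1\ge2$ and $k=\dim V_2\ge1$, so that $Q=m+2k\ge4$. The operator $\mathscr L$ is the sum of the squares of the left-invariant vector fields given by an orthonormal basis of $V_1$.

The operator $A=-\mathscr L$ is self-adjoint and nonnegative on $L^2(\bG)$. The semigroup $P_t=e^{-tA}$ is the group convolution with the kernel of Gaveau, Hulanicki and Cygan \cite{Ga,Hu,Cy},
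\begin{equation}\label{p}
p_t(z,\sigma)=\int_{\R^k}e^{2\pi i\langle\sigma,\la\rangle}\Big(\frac{S(t,\mu)}{4\pi}\Big)^{\frac m2}e^{-\frac{|z|^2}4C(t,\mu)}d\la,\qquad \mu=2\pi|\la|.
\end{equation}
Writing $e$ for the identity of $\bG$, and $c$ for positive constants depending at most on $m,k,s,y$, we have
\begin{equation}\label{CK}
P_tp_\tau=p_{t+\tau},\qquad \|p_t\|_2^2=p_{2t}(e)=c\,t^{-Q/2}.
\end{equation}

Under the Fourier transform in $\sigma$, the operator $M$ is multiplication by $\mu=2\pi|\la|$. It is therefore injective. It commutes with $P_t$, because translations in $\sigma$ are central. Thus $A$ and $M$ have a joint spectral measure carried by $\{\ell\ge0,\ \mu>0\}$. The meaning of \eqref{Ls} is that $\mathscr L_s=\Lambda_s(A,M)$. This operator is self-adjoint, and in particular closed.

Replacing $\la$ by $-2\pi t\la$ in \eqref{q} and comparing with \eqref{p}, we find
\begin{equation}\label{factor}
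q_{(\pm s)}(\cdot,t,y)=\kappa_{\pm s}(t,M)\,p_t .
\end{equation}
By \eqref{bound}, the $L^2$ and $L^\infty$ norms of this function are at most $\kappa_{\pm s}(t,0)\|p_t\|_2$ and $\kappa_{\pm s}(t,0)p_t(e)$ respectively. Both are integrable over $t\in(0,\infty)$, since $s<1\le Q/4$. Hence \eqref{e} converges in $L^2(\bG)$ and uniformly, and $\fe_{(\pm s)}=\fe_{(\pm s)}(\cdot,y)$ are continuous functions in $L^2(\bG)$.

\begin{proof}[Proof of Theorem \ref{T:main}]
For $R>0$ consider the bounded function
\[
F_R(\ell,\mu)=\frac1{\G(s)}\int_0^RS(t,\mu)^{1-s}e^{-t\ell}dt,
\]
and let $u_R=F_R(A,M)\fe_{(-s)}$. By \eqref{beta}, we have $0\le\Lambda_sF_R\nearrow1$ as $R\to\infty$. The spectral theorem then shows that $u_R$ is in the domain of $\mathscr L_s$, and that
\begin{equation}\label{lim1}
\mathscr L_su_R\longrightarrow\fe_{(-s)}\quad\text{in }L^2(\bG).
\end{equation}
On the other hand, \eqref{factor} and \eqref{CK} give
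\[
u_R=\frac1{\G(s)}\int_0^R\!\!\int_0^\infty S(t,M)^{1-s}\kappa_{-s}(\tau,M)\,p_{t+\tau}\,d\tau\,dt .
\]
The $L^2$ norm of the integrand is at most $t^{s-1}\kappa_{-s}(\tau,0)\|p_{t+\tau}\|_2$. By Lemma \ref{L:time} with $\mu=0$, the integral of this bound over all $t,\tau>0$ is $c\int_0^\infty\kappa_s(v,0)\|p_v\|_2\,dv$, which is finite. We may therefore let $R\to\infty$, put $v=t+\tau$, and apply Lemma \ref{L:time} for every $\mu$. This gives, in $L^2(\bG)$,
\begin{align}\label{lim2}
u_R\longrightarrow{}&\int_0^\infty\Big(\frac1{\G(s)}\int_0^vS(v-\tau,M)^{1-s}\kappa_{-s}(\tau,M)\,d\tau\Big)p_v\,dv\\
&=(2\pi y)^{-2s}\int_0^\infty\kappa_s(v,M)\,p_v\,dv=(2\pi y)^{-2s}\fe_{(s)}.\notag
\end{align}
Since $\mathscr L_s$ is closed, \eqref{lim1} and \eqref{lim2} show that $\fe_{(s)}$ is in its domain, and that $\mathscr L_s\fe_{(s)}=(2\pi y)^{2s}\fe_{(-s)}$. The right-hand side is continuous, and the theorem is proved.
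\end{proof}

\section{Hypersingular and explicit formulas}\label{S:compl}

In \cite{GT} the left-hand side of \eqref{main} is evaluated through the representation
\begin{equation}\label{hyper}
\mathscr L_su(g)=\frac s{\G(1-s)}\int_0^\infty\big[u(g)-P_{(-s),t}u(g)\big]\frac{dt}{t^{1+s}},
\end{equation}
due to Roncal and Thangavelu \cite{RTaim,RT}. Here $P_{(-s),t}$ is the group convolution with $(4\pi t)^{1+s}q_{(-s)}(\cdot,t,0)$. The equivalence of \eqref{Ls} and \eqref{hyper} is quoted in \cite{GT}. Since $\fe_{(s)}$ decays slowly, we verify that it applies to this function at every point.

\begin{proposition}\label{P:point}
For $u=\fe_{(s)}(\cdot,y)$ and every $g\in\bG$, the right-hand side of \eqref{hyper} converges absolutely and equals $(2\pi y)^{2s}\fe_{(-s)}(g,y)$.
\end{proposition}

\begin{proof}
Let $\psi_\alpha(t)=(tS(t,\mu))^{1-\alpha}e^{-t\ell}$. As in \eqref{factor}, the operator $P_{(-s),t}$ is the function $\psi_{-s}(t)$ of $(A,M)$. An integration by parts in \eqref{beta} gives
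\[
\frac{\G(1+\alpha)}{\Lambda_\alpha}=-\int_0^\infty t^\alpha\psi_\alpha'(t)\,dt,\qquad 0<\alpha<1.
\]
Both sides are holomorphic for $|\operatorname{Re}\alpha|<1$. Taking $\alpha=-s$, using $1/\Lambda_{-s}=\Lambda_s$ and integrating by parts again, we obtain
\[
\Lambda_s=\frac s{\G(1-s)}\int_0^\infty\big(1-\psi_{-s}(t)\big)\frac{dt}{t^{1+s}}.
\]
The integrand is nonnegative and $u$ is in the domain of $\mathscr L_s$. So the right-hand side of \eqref{hyper}, restricted to $t>\varepsilon$, tends to $\mathscr L_su$ in $L^2(\bG)$ as $\varepsilon\to0$. It is now enough to show that
\begin{equation}\label{unif}
\|u-P_{(-s),t}u\|_\infty\le c\min\{1,t\}.
\end{equation}
Indeed, \eqref{hyper} then converges absolutely and uniformly to a continuous function. By Theorem \ref{T:main}, this function equals $(2\pi y)^{2s}\fe_{(-s)}$ almost everywhere, and hence everywhere.

For bounded $F$ we write $F(A,M)p_v=P_{v/3}\big(F(A,M)P_{v/3}\big)p_{v/3}$. The Cauchy--Schwarz inequality and \eqref{CK} give
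\[
\|F(A,M)p_v\|_\infty\le c\,v^{-Q/2}\sup_{\ell,\mu}|F(\ell,\mu)|\,e^{-v\ell/3}.
\]
We choose $F=(1-\psi_{-s}(t))\,\kappa_s(v,\mu)$. From $e^{-x}\le x/\sinh x\le1$ and $C(v,\mu)\ge\max\{\mu,1/v\}$ we get
\[
0\le1-\psi_{-s}(t)\le\min\{1,t\}(1+\ell+2\mu),\qquad \kappa_s(v,\mu)\le c\,v^{s-1}e^{-\frac{y^2}8(\mu+\frac1v)}.
\]
Consequently,
\[
\|(I-P_{(-s),t})\,q_{(s)}(\cdot,v,y)\|_\infty\le c\min\{1,t\}\,(1+v^{-1})\,v^{s-1-\frac Q2}e^{-\frac{y^2}{8v}},
\]
and an integration in $v$ yields \eqref{unif}.
\end{proof}

We end with the explicit form of \eqref{main}. It requires the value of $\fe_{(\pm s)}$, which was computed in \cite[Theorem 1.4]{GTfeel} by means of Bessel and hypergeometric functions, see also \cite[Theorem 1.3]{G}. Using $C$ once more as the variable of integration reduces this computation to the classical Laplace transform on the light cone, for which see M. Riesz \cite{R}.

\begin{corollary}\label{C:explicit}
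Let $\rho_y(z,\sigma)=(|z|^2+y^2)^2+16|\sigma|^2$. Then
\[
\mathscr L_s\Big(\rho_y^{-\frac{Q-2s}4}\Big)=\frac{\G\big(\frac{m+2+2s}4\big)\G\big(\frac{Q+2s}4\big)}{\G\big(\frac{m+2-2s}4\big)\G\big(\frac{Q-2s}4\big)}\,(4y)^{2s}\rho_y^{-\frac{Q+2s}4}.
\]
\end{corollary}

\begin{proof}
Let $\nu=\frac m2+1\mp s$ and $b=\frac{|z|^2+y^2}4$. We insert \eqref{factor} and \eqref{p} in \eqref{e}, and set $\eta=2\pi\la$ and $\xi=C(t,|\eta|)$. Since $S^2=\xi^2-|\eta|^2$ and $d\xi=-S^2dt$, we find $\fe_{(\pm s)}=(4\pi)^{-\nu}(2\pi)^{-k}I(b,-i\sigma)$, where
\[
I(b,w)=\int_{\xi>|\eta|}(\xi^2-|\eta|^2)^{\frac\nu2-1}e^{-b\xi-\langle w,\eta\rangle}\,d\xi\,d\eta .
\]
For real $w$ with $|w|<b$, Lorentz invariance and scaling give
\[
I(b,w)=I(1,0)\,(b^2-w_1^2-\dots-w_k^2)^{-\frac{\nu+k-1}2}.
\]
By analytic continuation this remains true for $|\operatorname{Re}w|<b$. Polar coordinates and the duplication formula give
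\[
I(1,0)=\G(\nu+k-1)\frac{\pi^{\frac k2}\G(\frac\nu2)}{\G(\frac{\nu+k}2)}=2^{\nu+k-2}\pi^{\frac{k-1}2}\G\big(\tfrac\nu2\big)\G\big(\tfrac{\nu+k-1}2\big).
\]
Since $b^2+|\sigma|^2=\rho_y/16$, we conclude that
\[
\fe_{(\pm s)}=2^{\nu+2k-4}\pi^{-\nu-\frac{k+1}2}\,\G\big(\tfrac{m+2\mp2s}4\big)\G\big(\tfrac{Q\mp2s}4\big)\,\rho_y^{-\frac{Q\mp2s}4}.
\]
The corollary follows by inserting these two formulas in \eqref{main}, as $(2\pi y)^{2s}(2/\pi)^{2s}=(4y)^{2s}$.
\end{proof}

\end{document}
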